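\documentclass[a4paper,10pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{An elementary proof of the standardness\\ of Einstein solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
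\maketitle

\begin{abstract}
A solvable Lie algebra with an inner product is standard when the vectors orthogonal to its derived algebra commute
with each other. Nikolayevsky proved that an Einstein inner product is standard under two positivity assumptions on
the pre-Einstein derivation of the nilradical. Lauret removed the assumptions by means of a stratification from
geometric invariant theory. We give a short proof of the unconditional statement, and hence of both theorems. Apart
from the formula for the Ricci curvature, it uses only linear algebra, Lie's theorem and the finite-dimensional
representations of $\mathfrak{sl}_2$.
\end{abstract}

\section{Introduction}
\label{s:intro}

What a homogeneous Einstein space looks like depends first of all on the sign of its scalar curvature. It is compact if
the scalar curvature is positive, and flat if it is zero \cite{AK}. In the negative case, as conjectured by Alekseevskii
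and proved by B\"ohm and Lafuente \cite{BL3}, it is isometric to a \emph{solvmanifold}, that is, to a simply connected
solvable Lie group with a left-invariant metric.

The structure theory of Einstein solvmanifolds was built by Heber \cite{H} under one algebraic assumption: that the
metric Lie algebra $\g$ is \emph{standard}, meaning that $[\g,\g]^\perp$ is abelian. The assumption was shown to be
automatic in various special cases by Heber himself, by Schueth \cite{S} and by Nikonorov \cite{N}.

Nikolayevsky \cite{Ni} found a criterion that involves only the nilradical. He calls a derivation $\phi$ of a Lie
algebra $\n$ \emph{pre-Einstein} if it is diagonalizable over $\mathbb{R}$ and $\Tr(\phi\psi)=\Tr\psi$ for all
$\psi\in\Der(\n)$. Write $\ad_\phi$ for the operator $\psi\mapsto[\phi,\psi]$ on $\Der(\n)$. The main theorem of his
paper reads as follows.

\begin{theorem}[{\cite[Theorem 1]{Ni}}]\label{th:pE}
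Let $\g$ be an Einstein metric solvable Lie algebra, and let $\phi$ be a pre-Einstein derivation of its nilradical $\n$.
If the eigenvalues of $\phi$ are positive and those of $\ad_\phi$ are nonnegative, then $\g$ is standard.
\end{theorem}

He deduced from it that whether an Einstein metric solvable Lie algebra is standard depends on its nilradical alone
\cite[Theorem 3]{Ni}. Soon afterwards Lauret showed that no hypothesis is needed.

\begin{theorem}[{\cite[Theorem 3.1]{L1}}]\label{th:all}
Every Einstein metric solvable Lie algebra is standard.
\end{theorem}

In this paper we prove Theorem~\ref{th:all}, and with it Theorem~\ref{th:pE}, directly from the formula for the Ricci
curvature.

The proofs in \cite{Ni} and \cite{L1} follow a scheme that goes back to \cite[Theorem 5.3]{H}. One pairs the Einstein
equation with $\ad_H$, where $H$ is the mean curvature vector, and with a suitable symmetric operator $F$, and compares
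the results. We keep this scheme. The difficulty is to produce $F$ and to show that it is positive definite on the
nilradical. In \cite{Ni} the operator is supplied by the hypotheses; lemmas from \cite{H} are then used to pass from the
nilradical to the derived algebra, and the structure theory of the standard case is used to verify the hypotheses in
\cite[Theorem 3]{Ni}. In \cite{L1} the operator is $\beta+\|\beta\|^2\,\id$, where $\beta$ labels a stratum in the space
of brackets. Its properties rest on Kempf's uniqueness theorem for the optimal parabolic subgroup \cite{K}, on a real
version of the Kirwan--Ness stratification, and on a description of the strata by semistable vectors, which uses
\cite{RS}. An analytic treatment of the stratification was given in \cite{BL2}. The same operator underlies the later
results on Einstein manifolds with cocompact symmetry \cite{BL3,MW}.

Our construction of $F$ is the following. Give nonnegative weights $x_i$ to the vectors of a basis of $\g^{\mathbb{C}}$,
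so that only vectors of weight at least $x_i+x_j$ occur in $[e_i,e_j]$. Among all bases and all such weights, minimize
$\sum_i(x_i-1)^2$. The minimizing weights are the eigenvalues of $F$, and the two properties that we need come from two
explicit variations of them.

Minimizing a quadratic function over weighted flags is Kempf's idea \cite{K}, brought to this problem by Lauret. Our
Proposition~\ref{p:opt} is the counterpart of the properties of $\beta$ found in \cite{L1}; see \cite{BL1} for
algebras that are not nilpotent. To our knowledge, two points are new.
\begin{itemize}
\item We minimize on the whole solvable algebra, with nonnegativity imposed as a constraint. The flag then consists of
ideals by construction, so any minimizer will do and no uniqueness theorem is required.
\item We obtain strict positivity on the nilradical from the Jordan form of one nilpotent operator. This replaces the
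stratification and the theory of semistable vectors.
\end{itemize}
The argument also reaches the derived algebra directly, so none of the results of \cite{H} is needed.

Section~\ref{s:facts} collects the three textbook facts that we use. Section~\ref{s:proof} contains the entire proof.
In Section~\ref{s:appl} we list the other results of \cite{Ni} that follow, and apply the argument to Ricci solitons.

\section{Preliminaries}
\label{s:facts}

\paragraph{Lie's theorem.}
A complex solvable Lie algebra $\fl$ has a common eigenvector in every nonzero finite-dimensional module
\cite[4.1]{Hu}. In particular, the operators $\ad_X$ are simultaneously triangular. Consequently the nilradical $\m$
of $\fl$ is the set of those $X$ for which $\ad_X$ is nilpotent; it contains $[\fl,\fl]$ and lies in the kernel of the
Killing form.

\paragraph{The Ricci curvature.}
Let $\g$ be a real Lie algebra with an inner product and an orthonormal basis $\{E_i\}$. Define $H\in\g$ and
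$B\in\End(\g)$ by $\ip{H}{X}=\Tr\ad_X$ and $\ip{BX}{Y}=\Tr(\ad_X\ad_Y)$. For $A\in\End(\g)$, put
$S(A)=\frac12(A+A^*)$ and
\[
R(A)=\frac14\sum\nolimits_{i,j}\ip{A[E_i,E_j]-[AE_i,E_j]-[E_i,AE_j]}{[E_i,E_j]}.
\]
Note that $R$ vanishes on derivations. The formula \cite[7.38]{Be} for the Ricci operator, in the trace form used in
\cite{Ni,L1}, is
\begin{equation}\label{eq:ric}
\Tr\bigl((\ric+S(\ad_H)+\tfrac12B)A\bigr)=R(A)\qquad\text{for all } A\in\End(\g).
\end{equation}
We extend the inner product to a Hermitian one on $\g^{\mathbb{C}}$, linear in the first argument, and extend all
operators complex-linearly. Both sides of \eqref{eq:ric} are then complex-linear in $A$, so \eqref{eq:ric} holds for all
$A\in\End(\g^{\mathbb{C}})$. As $4R(A)$ is the Hermitian product of two tensors, it may be computed in any orthonormal
basis of $\g^{\mathbb{C}}$. On Hermitian operators we use the Euclidean product $(A_1,A_2)=\Tr(A_1A_2)$ and its norm.

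\paragraph{Jordan chains.}
Let $N$ be a nilpotent endomorphism of a complex vector space $V$, and let $\{e_i\}$ be a Jordan basis for $N$. To the
vectors of each Jordan chain $v,Nv,\dots,N^pv$ assign, in this order, the numbers $-p,-p+2,\dots,p$. Let $y_i$ be the
number assigned to $e_i$, and define $T\in\End(V)$ by $Te_i=y_ie_i$. Then $[T,N]=2N$, and the $y_i$ sum to zero along
each chain. The next lemma is a familiar property of the monodromy filtration defined by $T$ (compare \cite[1.6]{D}).

\begin{lemma}\label{l:sl2}
1. If $A\in\End(V)$ commutes with $N$ and $e_k$ occurs in $Ae_j$, then $y_k\ge y_j$.

2. If $N$ is a derivation of a bilinear map $\mu:V\times V\to V$ and $e_k$ occurs in $\mu(e_i,e_j)$, then
$y_k\ge y_i+y_j$.
\end{lemma}

\begin{proof}
Each chain spans an irreducible $\mathfrak{sl}_2$-module in which the standard generators $e$ and $h$ act as $N$ and
$T$. In any finite-dimensional $\mathfrak{sl}_2$-module, the kernel of $e$ is spanned by highest weight vectors, and
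their weights are nonnegative \cite[6.3, 7.2]{Hu}. The hypotheses say that $e$ annihilates $A\in V^*\otimes V$ and
$\mu\in V^*\otimes V^*\otimes V$, respectively. It remains to note that $e_j^*\otimes e_k$ has weight $y_k-y_j$, and
$e_i^*\otimes e_j^*\otimes e_k$ has weight $y_k-y_i-y_j$.
\end{proof}

\section{Optimal weights. Proof of Theorems~\ref{th:pE} and \ref{th:all}}
\label{s:proof}

Throughout this section, $\fl$ is a complex solvable Lie algebra of dimension $n$, with nilradical $\m$ and with a
Hermitian inner product.

\begin{definition}
A \emph{weighted basis} of $\fl$ is a basis $e_1,\dots,e_n$ (not necessarily orthonormal), with
$[e_i,e_j]=\sum_kc_{ij}^ke_k$, together with a vector $x\in\mathbb{R}^n$ such that
\begin{equation}\label{eq:weights}
x_i\ge0\quad\text{for all } i,\qquad\qquad x_k\ge x_i+x_j\quad\text{whenever } c_{ij}^k\ne0.
\end{equation}
It is \emph{optimal} if it minimizes $f(x)=\sum_i(x_i-1)^2$ among all weighted bases of $\fl$.
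\end{definition}

Optimal weighted bases exist. Indeed, for a given basis the solutions of \eqref{eq:weights} form a closed cone
containing $0$, which depends only on the set of triples $(i,j,k)$ with $c_{ij}^k\ne0$. There are finitely many such
cones, so their union is closed and has a point nearest to $(1,\dots,1)$.

Given a weighted basis, let $\fl_a$, $\fl_{\ge a}$ and $\fl_{>a}$ be the spans of the $e_i$ with $x_i=a$, $x_i\ge a$ and
$x_i>a$, respectively. Condition \eqref{eq:weights} says that
\[
\fl_{\ge0}=\fl,\qquad [\fl_{\ge a},\fl_{\ge b}]\subset\fl_{\ge a+b}.
\]
In particular, every $\fl_{\ge a}$ is an ideal. We call another basis \emph{adapted} if, with the same $x$, it defines
the same spaces $\fl_{\ge a}$. An adapted basis is again weighted, and it is optimal if the original one is.

The Gram--Schmidt process, run in the order of decreasing weights, gives an orthonormal adapted basis $\{E_i\}$. Define
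$F\in\End(\fl)$ by $FE_i=x_iE_i$. This operator is Hermitian and positive semidefinite, its image is $\fl_{>0}$, and it
acts on $\fl_{\ge a}/\fl_{>a}$ as multiplication by $a$.

\begin{proposition}\label{p:opt}
For an optimal weighted basis of $\fl$:

(a) $\fl_{>0}=\m$;

(b) $(F-\id,\,S(\psi)-F)=0$ for every derivation $\psi$ of $\fl$ with $\psi(\fl)\subset\m$.
\end{proposition}

\begin{proof}
Let $\mu$ be the bracket on $\fl$ with structure constants $\mu_{ij}^k=c_{ij}^k$ if $x_k=x_i+x_j$, and $\mu_{ij}^k=0$
otherwise. This is the bracket of the associated graded Lie algebra, so it satisfies the Jacobi identity and
$\mu(\fl_a,\fl_b)\subset\fl_{a+b}$. Suppose that $y\in\mathbb{R}^n$ satisfies
\begin{equation}\label{eq:dir}
y_i\ge0\quad\text{whenever } x_i=0,\qquad\qquad y_k\ge y_i+y_j\quad\text{whenever } \mu_{ij}^k\ne0.
\end{equation}
These are the inequalities from \eqref{eq:weights} that are equalities for $x$. Hence $x+ty$ satisfies
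\eqref{eq:weights} for small $t>0$, and $f(x+ty)\ge f(x)$ gives
\begin{equation}\label{eq:var}
\sum\nolimits_i(x_i-1)\,y_i\ge0.
\end{equation}
Each assertion follows from \eqref{eq:var} by a choice of an adapted basis and of $y$.

\smallskip
(a) Put $V=\fl_{>0}$. For $X\in V$ the operator $\ad_X$ maps each $\fl_{\ge a}$ into $\fl_{>a}$, so it is nilpotent.
Thus $V\subset\m$. Suppose that $V\ne\m$. As $\fl=\fl_0\oplus V$, Lie's theorem applied to the $\fl$-module $\m/V$ gives
a nonzero $X\in\m\cap\fl_0$ and a linear form $\alpha$ such that
\[
\mu(Y,X)=\alpha(Y)X\qquad\text{for all } Y\in\fl_0.
\]
For $Y\in\fl_0$, let $A_Y$ be the restriction of $\mu(Y,\cdot)$ to $V$. It is a derivation of $(V,\mu)$ that preserves
every $\fl_a$, $a>0$. The operator $N=A_X$ is nilpotent, because its blocks are diagonal blocks of the block-triangular
nilpotent operator $\ad_X$. By the Jacobi identity, $[A_Y,N]=\alpha(Y)N$.

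Change the basis inside each $\fl_a$, which does not affect $\mu$, so that $e_1=X$ and the basis of every $\fl_a$ with
$a>0$ is a Jordan basis for $N$. For $e_i\in V$, take $y_i$ and $T$ as in Lemma~\ref{l:sl2}. Put $y_1=2$, and put
$y_i=0$ for the remaining $e_i\in\fl_0$. The first condition of \eqref{eq:dir} is clear. To check the second, let
$\mu_{ij}^k\ne0$. Up to interchanging $i$ and $j$, there are four cases.
\begin{itemize}
\item $e_i,e_j\in V$. Then $y_k\ge y_i+y_j$ by assertion 2 of Lemma~\ref{l:sl2}.
\item $i=1$ and $e_j\in V$. Then $e_k=Ne_j$, so $y_k=y_j+2=y_i+y_j$.
\item $e_i\in\fl_0$, $i\ne1$, and $e_j\in V$. The operator $A_{e_i}-\frac12\alpha(e_i)T$ commutes with $N$ and has the
same off-diagonal entries as $A_{e_i}$. So $y_k\ge y_j=y_i+y_j$ by assertion 1 of Lemma~\ref{l:sl2}.
\item $e_i,e_j\in\fl_0$. Then $e_k\in\fl_0$ and $i\ne j$. If one of $i,j$ equals $1$, then $k=1$ and $y_k=2=y_i+y_j$.
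Otherwise $y_k\ge0=y_i+y_j$.
\end{itemize}
But the $y_i$ sum to zero over the basis of every $\fl_a$ with $a>0$. Hence $\sum_i(x_i-1)y_i=-y_1=-2$, which
contradicts \eqref{eq:var}.

\smallskip
(b) First let $\psi$ preserve all the spaces $\fl_{\ge a}$. This is so for inner derivations, the only case needed for
Theorems~\ref{th:pE} and \ref{th:all}. Each $\fl_{\ge a}$ is then the sum of its intersections with the generalized
eigenspaces of $\psi$. So we may choose an adapted basis $\{e_i\}$ of generalized eigenvectors, with eigenvalues
$\lambda_i$. The $\lambda_i$ with $x_i=a$ are the eigenvalues of $\psi$ on $\fl_{\ge a}/\fl_{>a}$. Therefore
$\Tr(F\psi)=\sum_ix_i\lambda_i$, and
\[
(F-\id,\,S(\psi)-F)=\sum\nolimits_i(x_i-1)\,y_i,\qquad\text{where } y_i=\re\lambda_i-x_i.
\]
By (a), $\psi$ induces zero on $\fl/\fl_{>0}$, so $y_i=0$ whenever $x_i=0$. Since $\psi$ is a derivation,
$c_{ij}^k\ne0$ implies $\lambda_k=\lambda_i+\lambda_j$, so $y_k=y_i+y_j$ whenever $\mu_{ij}^k\ne0$. Thus both $y$ and
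$-y$ satisfy \eqref{eq:dir}, and the sum vanishes by \eqref{eq:var}.

For the sake of Section~\ref{s:appl}, we show there (Lemma~\ref{l:char}) that in fact every derivation preserves the
spaces $\fl_{\ge a}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:pE} and \ref{th:all}]
It is enough to prove Theorem~\ref{th:all}. Let $\g\ne0$ be a metric solvable Lie algebra with $\ric=c\,\id$, and let
$\mathfrak{a}=[\g,\g]^\perp$, which is nonzero. Taking for $A$ in \eqref{eq:ric} the orthogonal projection onto a unit
vector $Y\in\mathfrak{a}$, we get $c=-\|S(\ad_Y)\|^2\le0$. If $c=0$, then every $\ad_Y$, $Y\in\mathfrak{a}$, is
skew-symmetric. As it preserves $[\g,\g]$, it preserves $\mathfrak{a}$, and so
$[\mathfrak{a},\mathfrak{a}]\subset\mathfrak{a}\cap[\g,\g]=0$.

Let $c<0$, and rescale the inner product so that $c=-1$. Put $\fl=\g^{\mathbb{C}}$ and $S=S(\ad_H)$. Since $B\m=0$,
equation \eqref{eq:ric} gives
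\begin{equation}\label{eq:ein}
\Tr\bigl((S-\id)A\bigr)=R(A)\qquad\text{whenever } A(\fl)\subset\m.
\end{equation}
Let $F$ come from an optimal weighted basis of $\fl$. We may apply \eqref{eq:ein} to the derivation $\ad_H$ and, by
Proposition~\ref{p:opt}(a), to $F$. Together with Proposition~\ref{p:opt}(b) for $\psi=\ad_H$, this gives
\[
(S-\id,S)=0,\qquad (S-\id,F)=R(F),\qquad (F-\id,S-F)=0.
\]
Subtracting the last two equations from the first, we obtain $\|S-F\|^2=-R(F)$. In terms of the structure constants of
the orthonormal adapted basis $\{E_i\}$, this reads
\begin{equation}\label{eq:key}
\|S-F\|^2+\frac14\sum\nolimits_{i,j,k}(x_k-x_i-x_j)\,|c_{ij}^k|^2=0.
\end{equation}
By \eqref{eq:weights} all the terms are nonnegative, so they all vanish. Hence $F=S$, and $F$ is a derivation.

For $Y\in\mathfrak{a}$ we now have $\ip{FY}{Y}=\ip{[H,Y]}{Y}=0$, so $FY=0$, as $F$ is positive semidefinite. For
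$Y,Z\in\mathfrak{a}$ it follows that $F[Y,Z]=[FY,Z]+[Y,FZ]=0$. But $[Y,Z]$ lies in $\m$, on which $F$ is positive
definite by Proposition~\ref{p:opt}(a). Therefore $[Y,Z]=0$.
\end{proof}

\begin{remark}
The proof explains the hypotheses of Theorem~\ref{th:pE}. Take an eigenbasis of $\phi$, with the eigenvalues as weights,
and complete it to a basis of $\g$ by vectors of weight zero. The hypothesis on $\ad_\phi$ says that no derivation of
$\n$ lowers the weights. Together with the positivity of $\phi$, it gives \eqref{eq:weights} and property (a). Property
(b) for $\ad_H$ is the identity $\Tr(\phi\psi)=\Tr\psi$ with $\psi=\ad_H|_{\n}-\phi$. So the hypotheses provide, for
special nilradicals, the weights which minimization provides for all of them.
\end{remark}

\begin{example}
The variation used for (a) can be seen in the Heisenberg algebra $[e_1,e_2]=e_3$ with $x=(0,1,1)$. The weight of $e_1$
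cannot be increased alone. Here $X=e_1$, the only Jordan chain is $e_2,e_3$, and $y=(2,-1,1)$. Spreading the weights
along the chain costs nothing to first order and makes room for $e_1$: we have $f(x+ty)=1-4t+6t^2$. At $t=\frac13$ the
weights are $(\frac23,\frac23,\frac43)$. These are the nonzero eigenvalues of $\ad_H$ for the complex hyperbolic plane
with $\ric=-\id$.
\end{example}

\section{Applications}
\label{s:appl}

Theorem~\ref{th:all} contains all the standardness statements of \cite{Ni}. Besides Theorem~1 of that paper, these are
Theorem~2 (split algebras), Theorem~3 (detection by the nilradical), Theorem~4 (at most three generators), Theorem~5
(free nilradicals), Theorem~7 (low dimensions), and the standardness assertions of Theorem~6 (two-step nilradicals).
The other assertions of that last theorem concern the structure of two-step nilpotent algebras, and we do not address
them.

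The argument also recovers Lauret's result on Ricci solitons \cite{L2}. This is the only place where
Proposition~\ref{p:opt}(b) is used for an outer derivation. The lemma required for that is Kempf's uniqueness argument
\cite{K} in our setting; it plays no part in the proof of Theorems~\ref{th:pE} and \ref{th:all}.

\begin{lemma}\label{l:char}
All optimal weighted bases of $\fl$ define the same spaces $\fl_{\ge a}$. Consequently, every derivation of $\fl$
preserves these spaces.
\end{lemma}

\begin{proof}
For any two flags of subspaces there is a basis such that every member of either flag is spanned by basis vectors. So
two optimal weighted bases may be replaced by a single basis with two optimal weight vectors $x$ and $x'$. The midpoint
of $x$ and $x'$ satisfies \eqref{eq:weights} and $f$ is strictly convex, so $x=x'$. An automorphism takes an optimal
weighted basis to an optimal one, and hence preserves each $\fl_{\ge a}$. Apply this to $\exp(t\psi)$,
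$\psi\in\Der(\fl)$, and differentiate at $t=0$.
\end{proof}

\begin{proposition}[\cite{L2}]
Let $\g$ be a metric solvable Lie algebra with $\ric=c\,\id+D$, where $c<0$ and $D\in\Der(\g)$. Then the orthogonal
complement to the nilradical $\n$ of $\g$ is abelian.
\end{proposition}

\begin{proof}
Rescale so that $c=-1$, and put $\fl=\g^{\mathbb{C}}$ and $\psi=\ad_H+D$. The semidirect sum $\mathbb{C}\psi\ltimes\fl$
is solvable and its derived algebra contains $\psi(\fl)$, so $\psi(\fl)\subset\m$. As $D$ is symmetric, \eqref{eq:ric}
gives \eqref{eq:ein} with $S=S(\psi)$. The derivation of \eqref{eq:key} now applies with $\psi$ in place of $\ad_H$, so
$F$ is a derivation. Its kernel $\m^\perp$ is therefore a subalgebra, and it is abelian because $[\fl,\fl]\subset\m$.
Finally, $\m$ is invariant under complex conjugation, so $\m=\n^{\mathbb{C}}$ and $\n^\perp\subset\m^\perp$.
\end{proof}

\end{document}
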